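\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\contr}{\mathbin{\lrcorner}}

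\begin{document}

\begin{abstract}
Ruddat proved that homology and cohomology of tropical cycles on an integral affine manifold with symple singularities pair perfectly over $\QQ$ in degree one. We give a short proof, which works in all degrees. On a local model the coefficient sheaf has a two-term resolution by constant sheaves on star-shaped open sets, and counting these sets shows that its higher homology vanishes.
\end{abstract}

\title[A short proof of the perfect pairing for tropical cycles]{A short proof of the perfect pairing for tropical cycles on integral affine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
This article gives a new proof of the main theorem of \cite{Ru21}. The method can already be seen at a single singular point of a surface, so we start there.

\subsection{A focus-focus point as a first example}
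Let $B=\RR^2$, let $\iota\colon B\setminus\{0\}\to B$ be the inclusion, and let $\Lambda_\QQ$ be the rational local system on $B\setminus\{0\}$ with monodromy $\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$. For an open set $O$, write $\QQ_O$ for the constant sheaf on $O$ extended by zero. The sheaf $\iota_*\Lambda_\QQ$ is generated by an invariant vector, defined on all of $B$, together with a non-invariant vector on each of the four open coordinate half-planes. There is one relation on each open quadrant:
\[
0\to\bigoplus_{\text{quadrants }O}\QQ_O\to\QQ_B\oplus\bigoplus_{\text{half-planes }O}\QQ_O\to\iota_*\Lambda_\QQ\to0.
\]
Homology with coefficients in $\QQ_O$ is the ordinary homology of $O$. Hence $H_q(B,\iota_*\Lambda_\QQ)=0$ for $q\ge2$, and
\[
0\to H_1(B,\iota_*\Lambda_\QQ)\to\QQ^4\to\QQ^5\to H_0(B,\iota_*\Lambda_\QQ)\to0
\]
is exact. The last term is dual to the line of invariant covectors, so $H_1=0$. We did not need to know the map $\QQ^4\to\QQ^5$.

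\subsection{The pairing}
An {\bf integral affine manifold with singularities} is a second countable PL manifold $B$, possibly with boundary, together with a closed subpolyhedron $\Delta$ of codimension at least two and an atlas on $B\setminus\Delta$ whose transition maps lie in $\GL_n(\ZZ)\ltimes\RR^n$. Let $\iota\colon B\setminus\Delta\to B$ be the inclusion, $\Lambda$ the local system of integral tangent vectors, and $\check\Lambda$ its dual. Throughout, $R$ is $\ZZ$ or $\QQ$, and $\Lambda_R=\Lambda\otimes R$. As in \cite{Ru21}, $H^q$ is sheaf cohomology and $H_q$ is singular homology with coefficients in a sheaf, see Appendix~\ref{app}. Symple singularities are recalled in Definition~\ref{def-symple}. They include the simple singularities of Gross and Siebert \cite{GS06}.

\begin{theorem}\label{main}
Let $B$ be an integral affine manifold with singularities and $p,q\ge0$.
\begin{enumerate}
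\item The duality of $\Lambda$ and $\check\Lambda$ induces a pairing
\begin{equation}\label{pairing}
H_q(B,\iota_*\bw^p\Lambda_R)\otimes H^q(B,\iota_*\bw^p\check\Lambda_R)\to R,
\end{equation}
which is evaluation for $q=0$. It is compatible with $\ZZ\subset\QQ$ and with inclusions of open subsets. On $B\setminus\Delta$ it is the usual pairing of dual local systems.
\item If $B$ is symple, then \eqref{pairing} induces an isomorphism
\[
H^q(B,\iota_*\bw^p\check\Lambda_\QQ)\xrightarrow{\ \sim\ }\Hom\bigl(H_q(B,\iota_*\bw^p\Lambda_\QQ),\QQ\bigr).
\]
\end{enumerate}
\end{theorem}

Part (2) says that the pairing is perfect over $\QQ$. It applies in particular to $B\setminus\Delta$, which has no singularities. We assume neither compactness nor orientability; Remark~\ref{rem-finite} discusses what perfectness means when the groups have infinite dimension.

Part (1) and the case $p=1$, $q\le1$ of part (2) are due to Ruddat \cite[Theorem~3 and \S3]{Ru21}, who also expected (2) in the other degrees. The case $p=q=1$ enters the proof of analyticity and versality of canonical Calabi--Yau families in \cite{RS20}.

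\subsection{Comparison with the original proof}
From \cite{Ru21} we keep the idea that perfectness follows from the vanishing of the homology of small neighborhoods, together with the duality in degree zero (Lemma~\ref{lem-H0}). The vanishing is the hard part. It is obtained there for $H_1$ by induction on the dimension, using Poincar\'e--Lefschetz duality for constructible sheaves, a comparison of simplicial and singular homology, and a computation of the first cohomology of punctured neighborhoods. Dimensions two, three, and at least four need different arguments.

Here these steps are replaced by one short exact sequence (Proposition~\ref{prop-res}) and one count \eqref{count}. It helps to treat the whole exterior algebra at once, because it is self-dual and the two simplices of a local model then play symmetric roles. The step from local to global is the classical comparison of singular and sheaf cohomology \cite[Chapter~III]{Br97}, which we carry out for our coefficients. The proof uses no result of \cite{Ru21}.

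\subsection{Related work}
Tropical manifolds satisfy Poincar\'e duality \cite{JRS}, which Gross and Shokrieh refined to a Poincar\'e--Verdier duality \cite{GSh}. Yamamoto \cite[\S6.3]{Ya} transports the latter to affine manifolds with singularities along contractions from tropical manifolds, and constructs such contractions locally when $B$ is \emph{very simple} in his sense. This is the closest precedent we know for a duality on $B$ in all degrees. Dentan \cite{De} proves Poincar\'e duality over $\QQ$ for tropical hypersurfaces dual to triangulations that need not be unimodular. Our argument does not pass through a tropical variety. The cover by two families of charts in \S\ref{sec-models} is the standard one from \cite{HZ,GS06}, and Lemma~\ref{lem-P}(1) is a form of the familiar basis for the cycles of a simplex given by the boundaries of the faces through one vertex.

\section{Symple models and their sections}\label{sec-models}
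Fix $a,b\ge1$ and full-dimensional lattice simplices $\triangle\subset\RR^a$ and $\check\triangle\subset(\RR^b)^*$, with vertices $m_0,\dots,m_a$ and $n_0,\dots,n_b$. After translating, $m_0=0$ and $n_0=0$. For $x\in(\RR^a)^*$ and $y\in\RR^b$ put
\[
I(x)=\{i\mid\langle x,m_i\rangle\text{ is minimal}\},\qquad
J(y)=\{j\mid\langle y,n_j\rangle\text{ is minimal}\}.
\]
The level sets of $I$ and $J$ are the relatively open cones of the two normal fans. Set
\[
X=(\RR^a)^*\times\RR^b,\qquad\Delta=\{(x,y)\in X\mid |I(x)|\ge2\text{ and }|J(y)|\ge2\}.
\]
The complement of $\Delta$ is covered by the convex open sets
\[
V_i=\{(x,y)\mid I(x)=\{i\}\},\qquad W_j=\{(x,y)\mid J(y)=\{j\}\}.
\]
The $V_i$ are pairwise disjoint, the $W_j$ are pairwise disjoint, and every $V_i$ meets every $W_j$. A maximal stratum of $\Delta$ is given by $I(x)=\{i,i'\}$, $J(y)=\{j,j'\}$, and a small loop around it visits $W_j,V_i,W_{j'},V_{i'}$ in turn.

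\begin{definition}[{\cite[\S1]{Ru21}}]\label{def-symple}
A {\bf symple model} is an integral affine manifold with singularities homeomorphic to $(X,\Delta)$ in which the monodromy of $\Lambda$ along each such loop acts on a stalk $\ZZ^a\oplus\ZZ^b$ by
\begin{equation}\label{monodromy}
v\mapsto v+\langle v,n_j-n_{j'}\rangle\,(m_i-m_{i'}).
\end{equation}
Here the $m_i$ lie in the first summand and the $n_j$ vanish on it. We call $B$ {\bf symple} if, together with $\Delta$ and $\Lambda$, it is locally homeomorphic to a product of finitely many symple models and a factor $\RR^c\times\RR_{\ge0}^{c'}$ without singularities. The regular locus of a product is the product of the regular loci, and its local system is the direct sum of those of the factors.
\end{definition}

The maps \eqref{monodromy} commute, so the path joining a loop to the base point is irrelevant. The opposite convention for the direction of the loops amounts to conjugation by $-\id\oplus\id$.

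On a symple model we study the sheaf $\shF=\iota_*\bw^\bullet\Lambda_\QQ$, where $\bw^\bullet=\bigoplus_p\bw^p$. Take the base point in $V_0\cap W_0$. Trivialize $\Lambda$ on each $V_i$ by parallel transport through $W_0$, and on each $W_j$ by parallel transport through $V_0$. By \eqref{monodromy} with $i'=j'=0$, the transition map from $W_j$ to $V_i$ is $v\mapsto v+\langle v,n_j\rangle m_i$. To write down its action on the exterior algebra, set
\[
P=\bw^\bullet\QQ^a,\qquad Q=\bw^\bullet(\QQ^b)^*,
\]
choose a generator $\Omega$ of $\bw^b\QQ^b$, and identify $P\otimes Q$ with $\bw^\bullet(\QQ^a\oplus\QQ^b)$ by
\[
\alpha\otimes(\ell_1\wedge\dots\wedge\ell_k)\mapsto\alpha\wedge(\ell_k\contr\cdots\contr\ell_1\contr\Omega).
\]
For $m\in\QQ^a$ and $n\in(\QQ^b)^*$, the map $v\mapsto v+\langle v,n\rangle m$ acts on the exterior algebra by $\xi\mapsto\xi+m\wedge(n\contr\xi)$, that is, by
\begin{equation}\label{action}
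\alpha\otimes\beta\mapsto\alpha\otimes\beta+(\alpha\wedge m)\otimes(\beta\wedge n).
\end{equation}
With $\mu_i(\alpha)=\alpha\wedge m_i$ and $\nu_j(\beta)=\beta\wedge n_j$, the transition maps are therefore
\[
g_{ij}=\id+\mu_i\otimes\nu_j.
\]
For nonempty sets of indices $I$ and $J$ define
\begin{align*}
P_I&=\{\alpha\in P\mid\mu_i(\alpha)\text{ is the same for all }i\in I\},\\
Q_J&=\{\beta\in Q\mid\nu_j(\beta)\text{ is the same for all }j\in J\}.
\end{align*}
The $\mu_i$ anticommute with each other, so they all preserve $P_I$. Likewise all $\nu_j$ preserve $Q_J$. Hence every $g_{ij}$ preserves both $P_I\otimes Q$ and $P\otimes Q_J$.

A {\bf box} around $(x,y)\in X$ is a product $U=U_1\times U_2$ of convex open neighborhoods of $x$ and $y$ such that $I(x')\subseteq I(x)$ and $J(y')\subseteq J(y)$ for all $(x',y')\in U$. These inclusions hold near $(x,y)$, so the boxes form a neighborhood basis.

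\begin{lemma}\label{lem-sections}
Let $U$ be a box around $(x,y)$ and put $I=I(x)$, $J=J(y)$. Then $\Gamma(U,\shF)=\shF_{(x,y)}$ is the space of families $(v_i)_{i\in I},(w_j)_{j\in J}$ in $P\otimes Q$ with
\[
v_i=g_{ij}w_j\qquad\text{for all }i\in I,\ j\in J.
\]
The germ at another point $(x',y')\in U$ is obtained by keeping only the components indexed by $I(x')$ and $J(y')$. The projection to any one component is an isomorphism onto $P_I\otimes Q+P\otimes Q_J$.
\end{lemma}
\begin{proof}
The convex sets $U\cap V_i$ for $i\in I$ and $U\cap W_j$ for $j\in J$ cover $U\setminus\Delta$, and each set of the first kind meets each set of the second kind. This gives the first two statements.

A family is determined by one component $w_j$. A given $w_j$ extends to a family if and only if, for every $j'\in J$, the element $g_{ij'}^{-1}g_{ij}w_j$ does not depend on $i\in I$. This means that $w_j$ is fixed by the monodromies $g_{i'j}^{-1}g_{i'j'}g_{ij'}^{-1}g_{ij}$, which equal $\id+(\mu_i-\mu_{i'})\otimes(\nu_j-\nu_{j'})$ by \eqref{monodromy} and \eqref{action}. In other words $w_j\in\ker(\phi\otimes\psi)$, where
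\[
\phi=(\mu_i-\mu_{i'})_{i,i'\in I}\colon P\to P^{I\times I},\qquad
\psi=(\nu_j-\nu_{j'})_{j'\in J}\colon Q\to Q^{J}.
\]
Now $\ker(\phi\otimes\psi)=\ker\phi\otimes Q+P\otimes\ker\psi=P_I\otimes Q+P\otimes Q_J$. This space is preserved by $g_{ij}$, so the statement also holds for the components $v_i$.
\end{proof}

The last lemma of this section holds for every integral affine manifold with singularities $B$.

\begin{lemma}\label{lem-H0}
For $U\subseteq B$ open, evaluation gives an isomorphism
\[
\Gamma(U,\iota_*\bw^p\check\Lambda_R)\cong\Hom\bigl(H_0(U,\iota_*\bw^p\Lambda_R),R\bigr).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-basic}(3), the right hand side is the group of sheaf maps $\iota_*\bw^p\Lambda_R\to R$ over $U$. Since $\Delta$ has codimension at least two, the constant sheaf satisfies $R=\iota_*R$. By adjunction, such maps are the same as maps $\bw^p\Lambda_R\to R$ over $U\setminus\Delta$.
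\end{proof}

Thus $\iota_*\bw^p\check\Lambda_R$ is the sheaf of homomorphisms from $\iota_*\bw^p\Lambda_R$ to $R$. This does not say that the stalks of the two sheaves are dual, and at a focus-focus point they are not.

\section{Homology of small neighborhoods}
In this section we prove the local statement from which the perfectness will follow.

\begin{theorem}\label{local}
If $B$ is symple, then every point of $B$ has a basis of open neighborhoods $U$ such that $H_q(U,\iota_*\bw^p\Lambda_\QQ)=0$ for all $p$ and all $q>0$.
\end{theorem}

Call a sheaf {\bf elementary} if it is a finite direct sum of sheaves $\QQ_O$ with $O$ open and contractible. By Lemma~\ref{lem-basic}(2), an elementary sheaf has no homology in positive degrees, and the dimension of $H_0$ is the number of summands. The external tensor product of elementary sheaves is elementary, because $\QQ_O\boxtimes\QQ_{O'}=\QQ_{O\times O'}$.

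We return to a symple model. Since $P_I\subseteq P_{I'}$ for $I'\subseteq I$, the spaces $P_{I(x)}$ are the stalks of a subsheaf $\shP$ of the constant sheaf $P$ on $(\RR^a)^*$. In the same way the $Q_{J(y)}$ form a subsheaf $\shQ$ of the constant sheaf $Q$ on $\RR^b$.

\begin{proposition}\label{prop-res}
There is an exact sequence of sheaves on $X$
\begin{equation}\label{res}
0\to\shP\boxtimes\shQ\to(\shP\boxtimes Q)\oplus(P\boxtimes\shQ)\to\shF\to0.
\end{equation}
\end{proposition}
\begin{proof}
In the notation of Lemma~\ref{lem-sections}, let $\shF'\subseteq\shF$ consist of the germs whose components lie in $P_I\otimes Q$, and $\shF''\subseteq\shF$ of those whose components lie in $P\otimes Q_J$. Each condition holds for all components once it holds for one, and it passes to nearby points. So $\shF'$ and $\shF''$ are subsheaves, and $\shF=\shF'+\shF''$ by Lemma~\ref{lem-sections}.

For a germ of $\shF'$, the component $v_i=w_j+(\mu_i\otimes\nu_j)w_j$ is the same for all $i\in I$, by the definition of $P_I$. Sending the germ to this common value commutes with forgetting components. It therefore defines a map of sheaves $\shF'\to\shP\boxtimes Q$, which is bijective on stalks by Lemma~\ref{lem-sections}. Since $(P_I\otimes Q)\cap(P\otimes Q_J)=P_I\otimes Q_J$, it carries $\shF'\cap\shF''$ onto $\shP\boxtimes\shQ$. Likewise, for a germ of $\shF''$, the component $w_j=v_i-(\mu_i\otimes\nu_j)v_i$ is the same for all $j\in J$, and this gives $\shF''\cong P\boxtimes\shQ$. Now \eqref{res} is the sequence
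\[
0\to\shF'\cap\shF''\to\shF'\oplus\shF''\to\shF'+\shF''\to0.\qedhere
\]
\end{proof}

For a nonempty subset $S\subseteq\{0,\dots,a\}$, consider the open set $O_S=\{x\mid I(x)\subseteq S\}$.

\begin{lemma}\label{lem-P}
\begin{enumerate}
\item We have $\shP\cong\bigoplus_S\QQ_{O_S}$.
\item If $U_1\times U_2$ is a box around $(x,y)$ and $I=I(x)$, then $\shP|_{U_1}$ is elementary with $\dim P+\dim(P/P_I)$ summands.
\end{enumerate}
The corresponding statements hold for $\shQ$.
\end{lemma}
\begin{proof}
(1) For $S=\{s_0,\dots,s_k\}$ put $\omega_S=(m_{s_1}-m_{s_0})\wedge\dots\wedge(m_{s_k}-m_{s_0})\in P$, the empty product being $1$. Reordering $S$ changes at most the sign. Given any nonempty $I$, pick $i\in I$. The vectors $m_s-m_i$ for $s\ne i$ are a basis of $\QQ^a$, and the monomials in this basis are, up to sign, the $\omega_S$ with $i\in S$. The subspace $P_I$ is the annihilator of the basis vectors with $s\in I$, so it is spanned by the monomials that contain all of them. Hence the $\omega_S$ with $S\supseteq I$ form a basis of $P_I$. This says that $\omega_S$ is a section of $\shP$ over $O_S$ and that the resulting map $\bigoplus_S\QQ_{O_S}\to\shP$ is bijective on stalks. It also gives $\dim P_I=2^{a+1-|I|}$.

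(2) The set $O_S\cap U_1$ consists of the points $x'\in U_1$ with $I(x')\subseteq S\cap I$. It is empty if $S\cap I=\emptyset$. Suppose that $S\cap I\ne\emptyset$. We use that $I(x'+x'')=I(x')\cap I(x'')$ whenever this intersection is nonempty. As $\triangle$ is a simplex, $S\cap I$ is the vertex set of a face, so $S\cap I=I(\xi)$ for some $\xi$. For small $\varepsilon>0$, the point $x_0=x+\varepsilon\xi$ lies in $U_1$ and has $I(x_0)=S\cap I$. If $x'\in O_S\cap U_1$ and $0<t<1$, then $I(tx'+(1-t)x_0)=I(x')$. Thus $O_S\cap U_1$ is star-shaped about $x_0$. Finally, the number of sets $S$ that meet $I$ is $2^{a+1}-2^{a+1-|I|}=2\dim P-\dim P_I$.

The sheaf $\shQ$ is built from $\check\triangle$ exactly as $\shP$ is built from $\triangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
It suffices to treat the direct sum $\shF=\iota_*\bw^\bullet\Lambda_\QQ$. First let $U$ be a box around any point $(x,y)$ of a symple model, and write
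\[
d=\dim P,\quad e=\dim(P/P_{I(x)}),\qquad\check d=\dim Q,\quad\check e=\dim(Q/Q_{J(y)}).
\]
By Lemma~\ref{lem-P}, the first two sheaves in \eqref{res} are elementary on $U$. The long exact sequence of Lemma~\ref{lem-basic}(1) gives $H_q(U,\shF)=0$ for $q\ge2$, and
\begin{equation}\label{count}
\begin{aligned}
\dim H_0(U,\shF)-\dim H_1(U,\shF)
&=(d+e)\check d+d(\check d+\check e)-(d+e)(\check d+\check e)\\
&=d\check d-e\check e.
\end{aligned}
\end{equation}
The monodromy \eqref{monodromy} has determinant one, so the wedge product into top degree identifies $\bw^\bullet\check\Lambda_\QQ$ with $\bw^\bullet\Lambda_\QQ$. By Lemmas~\ref{lem-H0} and~\ref{lem-sections},
\[
\dim H_0(U,\shF)=\dim\Gamma(U,\shF)=\dim(P_{I(x)}\otimes Q+P\otimes Q_{J(y)})=d\check d-e\check e.
\]
Hence $H_1(U,\shF)=0$.

In general, a point of $B$ has a basis of neighborhoods $U=U^1\times\dots\times U^r$, where each $U^k$ is a box in a symple model or a convex open subset of the factor without singularities. Let $\shF^k$ be the sheaf $\iota_*\bw^\bullet\Lambda_\QQ$ of the factor $U^k$. Then $\shF|_U=\shF^1\boxtimes\dots\boxtimes\shF^r$. Indeed, stalks are spaces of local monodromy invariants, and $(E_1\otimes E_2)^{G_1\times G_2}=E_1^{G_1}\otimes E_2^{G_2}$ for representations $E_k$ of groups $G_k$.

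Each $\shF^k$ has a finite resolution $\shL^k_\bullet$ by elementary sheaves: take \eqref{res} on a box, and the constant sheaf $\shF^k$ itself on the remaining factor. The external tensor product $\shL_\bullet$ of these is a finite elementary resolution of $\shF|_U$. By Lemma~\ref{lem-basic}(1), the homology of a sheaf is computed by applying $H_0$ to such a resolution. The natural map of complexes
\[
H_0(U^1,\shL^1_\bullet)\otimes\dots\otimes H_0(U^r,\shL^r_\bullet)\to H_0(U,\shL_\bullet)
\]
is an isomorphism, as one sees on the summands $\QQ_O$. Each factor on the left has homology only in degree zero. By the K\"unneth formula for complexes of vector spaces, so has the product.
\end{proof}

Lemma~\ref{lem-P} depends on $\triangle$ and $\check\triangle$ being simplices. Some such hypothesis is necessary, since the theorem fails for a square and an interval; see the conifold example in \cite[\S3]{Ru21}.

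\section{The pairing and its perfectness in all degrees}
We now deduce Theorem~\ref{main}, with Theorem~\ref{local} in the role of the Poincar\'e lemma. We use one fact about presheaves \cite[Theorem~I.6.2]{Br97}: if $A$ is a presheaf on a paracompact Hausdorff space $U$, and every compatible family of local sections of $A$ can be glued (not necessarily uniquely), then $A(U)$ surjects onto the global sections of the associated sheaf. It applies to every open subset of $B$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\shG=\iota_*\bw^p\Lambda_R$ and $\check\shG=\iota_*\bw^p\check\Lambda_R$. Let $\shC^\bullet$ be the complex of sheaves associated with the singular cochains
\[
U\mapsto C^\bullet(U)=\Hom(C_\bullet(U,\shG),R).
\]
Compatible cochains on the members of an open cover can be glued, by assigning zero to all simplices that lie in no member. So $C^q(U)\to\Gamma(U,\shC^q)$ is onto for every open $U$. As $C^q(B)\to C^q(U)$ is also onto, $\shC^q$ is flabby.

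The kernel $N^\bullet$ of $C^\bullet(B)\to\Gamma(B,\shC^\bullet)$ consists of the cochains that vanish on the members of some open cover. With the subdivision operator $\Sd$ and the homotopy $T$ of Appendix~\ref{app}, set
\[
h(c)=\sum_{k\ge0}c\circ T\circ\Sd^k\qquad\text{for }c\in N^\bullet.
\]
On any given chain only finitely many terms are nonzero, and $h(c)$ vanishes on every open set on which $c$ does. Moreover $\delta h(c)+h(\delta c)=\sum_kc\circ(\id-\Sd)\circ\Sd^k=c$. So $N^\bullet$ is acyclic. Since a bounded below complex of flabby sheaves computes its hypercohomology by global sections, we obtain $\mathbb H^q(B,\shC^\bullet)=H^q(C^\bullet(B))$.

By Lemma~\ref{lem-H0}, the kernel of $\shC^0\to\shC^1$ is $\check\shG$. The inclusion $\check\shG\to\shC^\bullet$ and the evaluation of cocycles on cycles give maps
\begin{equation}\label{def-pairing}
H^q(B,\check\shG)\to\mathbb H^q(B,\shC^\bullet)=H^q(C^\bullet(B))\to\Hom(H_q(B,\shG),R).
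\end{equation}
Their composition defines \eqref{pairing}. For $q=0$ it is the map of Lemma~\ref{lem-H0}, and for $\Delta=\emptyset$ it is the usual pairing with local coefficients. Every step commutes with restriction to an open subset. Every step also commutes with the passage from $\ZZ$ to $\QQ$: we have $\iota_*\bw^p\Lambda_\QQ=(\iota_*\bw^p\Lambda)\otimes\QQ$ and simplices are compact, so the rational chain complex is the integral one tensored with $\QQ$. This proves (1).

Let $R=\QQ$. Then $H^q(C^\bullet(U))=\Hom(H_q(U,\shG),\QQ)$ for every open $U$. For $U=B$, this says that the second arrow in \eqref{def-pairing} is bijective. If $B$ is symple, then Theorem~\ref{local} shows that $\shC^\bullet$ is exact in positive degrees. So $\shC^\bullet$ is a resolution of $\check\shG$, and the first arrow is bijective too. This proves (2).
\end{proof}

We end by matching the statement with the one in \cite{Ru21}.

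\begin{remark}
Let $s$ be a \v Cech $q$-cocycle of $\check\shG$ for an open cover $\{U_k\}$. A sufficiently subdivided $q$-cycle $z$ lifts to a total cycle of the double complex $\bigoplus C_\bullet(U_{k_0}\cap\dots\cap U_{k_l},\shG)$. If $z_{k_0\dots k_q}$ are the $0$-chains in this lift, then
\[
\langle z,s\rangle=\pm\sum_{k_0<\dots<k_q}s_{k_0\dots k_q}(z_{k_0\dots k_q}),
\]
with a sign depending only on $q$ and on conventions. Indeed, the dual double complex is the \v Cech complex of $C^\bullet$, and in it $s$ is cohomologous to a global cochain representing the image of $s$ in $H^q(C^\bullet(B))$. For the cover by the open stars of a triangulation, this formula is how the pairing is constructed in \cite[\S3]{Ru21}, where the homology of each star is computed with simplicial chains on its closure. So \eqref{pairing} is the cap product pairing of that article.
\end{remark}

\begin{remark}\label{rem-finite}
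Perfectness is expressed in \cite[\S3]{Ru21} through the transposed map $H_q\to\Hom(H^q,\QQ)$. By Theorem~\ref{main}(2), this is the inclusion of $H_q$ in its double dual. It is always injective, and it is bijective exactly when the groups have finite dimension. Finiteness is thus implicit in that formulation, even without singularities, as $B=\RR^2\setminus\ZZ^2$ shows. It holds when $B$ is compact. In that case $\check\shG$ is constructible for a finite triangulation of $(B,\Delta)$, so its cohomology is computed by the finite \v Cech complex of the open stars \cite[\S8.1]{KS90}. The same complex shows that the rational cohomology is then the integral one tensored with $\QQ$.
\end{remark}

\appendix
\section{Singular homology with coefficients in a sheaf}\label{app}
The facts collected here are standard, cf.~\cite[VI-\S12]{Br97}. Let $U$ be a manifold, possibly with boundary, and let $\Sigma_q$ be the standard $q$-simplex. For a sheaf $\shG$ of $R$-modules on $U$, the group $H_q(U,\shG)$ is the homology of the complex
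\[
C_q(U,\shG)=\bigoplus_{\sigma\colon\Sigma_q\to U}\Gamma(\Sigma_q,\sigma^{-1}\shG).
\]
The sum runs over all continuous maps, and $\partial$ is the alternating sum of the restrictions to facets.

On ordinary singular chains, barycentric subdivision is a chain map $\Sd$, and there is a homotopy $T$ with $\partial T+T\partial=\id-\Sd$ \cite[proof of Proposition~2.21]{Ha02}. Both operators precompose a simplex with a fixed integral combination of affine maps between standard simplices, and the identities already hold for these combinations. Pulling back sections along the same affine maps, we obtain operators $\Sd$ and $T$ on $C_\bullet(U,\shG)$ that satisfy the same identities and are natural in $U$ and $\shG$.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item A short exact sequence $0\to\shG'\to\shG\to\shG''\to0$ of sheaves induces a long exact sequence in homology.
\item For $O\subseteq U$ open, $H_q(U,\QQ_O)$ is the ordinary homology $H_q(O,\QQ)$.
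\item $\Hom(H_0(U,\shG),R)$ is the group of maps from $\shG$ to the constant sheaf $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sequence $0\to C_\bullet(U,\shG')\to C_\bullet(U,\shG)\to C_\bullet(U,\shG'')$ is exact, so it suffices to show that the cokernel $K_\bullet$ of the last map is acyclic. A section of $\sigma^{-1}\shG''$ lifts to $\sigma^{-1}\shG$ locally on $\Sigma_q$, hence on every simplex of a sufficiently fine subdivision. So each element of $K_\bullet$ is killed by a power of $\Sd$. But $\Sd$ induces the identity on the homology of $K_\bullet$.

(2) A section of $\sigma^{-1}\QQ_O$ is a constant function on $\Sigma_q$ that vanishes outside $\sigma^{-1}(O)$. So the summand of $\sigma$ is $\QQ$ if $\sigma$ maps into $O$, and zero otherwise.

(3) A linear form on $C_0(U,\shG)=\bigoplus_x\shG_x$ is a family of forms $c_x\colon\shG_x\to R$. It vanishes on boundaries if and only if it takes equal values at the two ends of every section of $\shG$ along a path. This holds if the $c_x$ come from a map of sheaves. Conversely, if it holds, then $x\mapsto c_x(s_x)$ is locally constant for every local section $s$, because $U$ is locally path connected. So the $c_x$ define a map of sheaves.
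\end{proof}

\begin{thebibliography}{Ru21}

\bibitem[Br97]{Br97} G.~E.~Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem[De]{De} S.~Dentan, \emph{Poincar\'e duality for singular tropical hypersurfaces}, arXiv:2512.24548.

\bibitem[GSh]{GSh} A.~Gross and F.~Shokrieh, \emph{A sheaf-theoretic approach to tropical homology}, arXiv:1906.09245.

\bibitem[GS06]{GS06} M.~Gross and B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. \textbf{72} (2006), 169--338.

\bibitem[HZ]{HZ} C.~Haase and I.~Zharkov, \emph{Integral affine structures on spheres and torus fibrations of Calabi--Yau toric hypersurfaces I}, arXiv:math/0205321.

\bibitem[Ha02]{Ha02} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[JRS]{JRS} P.~Jell, J.~Rau and K.~Shaw, \emph{Lefschetz $(1,1)$-theorem in tropical geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Article 11.

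\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren der mathematischen Wissenschaften 292, Springer, 1990.

\bibitem[Ru21]{Ru21} H.~Ruddat, \emph{A homology theory for tropical cycles on integral affine manifolds and a perfect pairing}, Geom. Topol. \textbf{25} (2021), 3079--3132; arXiv:2002.12290.

\bibitem[RS20]{RS20} H.~Ruddat and B.~Siebert, \emph{Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020), 1--82.

\bibitem[Ya]{Ya} Y.~Yamamoto, \emph{Tropical contractions to integral affine manifolds with singularities}, arXiv:2105.10141.

\end{thebibliography}

\end{document}
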